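\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Isomonodromic deformations with many poles]{Harder--Narasimhan filtrations and isomonodromic deformations with many poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

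\begin{abstract}
We move the poles of a logarithmic connection on a compact Riemann surface, keeping the monodromy fixed. Suppose that the monodromy is Zariski dense and that some local monodromy is not scalar. Once the number of poles with nonscalar residue exceeds an explicit bound depending only on the rank, the general underlying bundle is balanced in genus zero, semistable in genus one and stable in higher genus. For irreducible connections on $\PP^1$ with residues of rank one we determine the optimal bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Riemann--Hilbert problem asks for a logarithmic connection with given monodromy on the trivial bundle over $\PP^1$. Bolibruch and Kostov solved it for irreducible monodromy \cite{AB}, \cite{Ko}, by shifting the exponents by suitable integers. If the exponents are prescribed too, the remaining freedom is to move the poles. The positions at which the bundle is nontrivial form the zero set of the tau function \cite{JMU}, \cite{Ma}, provided that the bundle is trivial somewhere. The problem is to decide when it is.

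Biswas, Heu and Hurtubise \cite{BHH} raised the corresponding question in every genus: can an irreducible logarithmic connection be deformed isomonodromically to a connection on a semistable bundle? In rank two, Heu \cite{He} had shown that the general deformation is maximally stable. Landesman and Litt \cite{LL}, correcting \cite{BHH}, gave counterexamples in every genus $g\geq2$, and proved semistability in rank less than $2\sqrt{g+1}$. In these works the curve moves together with the poles. For a given genus the positive results cover only finitely many ranks.

In this paper we give an affirmative answer in every rank and genus for connections with Zariski dense monodromy and sufficiently many poles. The curve stays fixed, and the number of poles required does not depend on the genus.

Let $X$ be a compact Riemann surface of genus $g$, and let $(E,\nabla)$ be a bundle of rank $n\geq2$ with a logarithmic connection. Let $T$ be the universal cover of the configuration space of the poles, and $E_b$ the bundle obtained by isomonodromic deformation to $b\in T$. A property holds for \emph{general} $b$ if it holds outside a proper closed analytic subset of $T$. A bundle $\bigoplus\cO(e_i)$ on $\PP^1$ is \emph{balanced} if $|e_i-e_k|\leq1$ for all $i,k$.

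\begin{Theorem}[Theorem \ref{main}]
Suppose that the Zariski closure of the monodromy group contains $SL_n$ and that some local monodromy is not scalar. Let $N$ be the number of poles with nonscalar residue, and put $d=n^2-1$. For general $b$ the following hold.
\begin{enumerate}
\item[1.] If $g=0$ and $N>d(d-5)/2$, then $E_b$ is balanced.
\item[2.] If $g=1$ and $N>d(d-1)/2$, then $E_b$ is semistable.
\item[3.] If $g\geq2$ and $N>d(d+3)/2$, then $E_b$ is stable. More precisely, each subbundle $F$ of rank $0<a<n$ satisfies
$$a\deg E_b-n\deg F\geq a(n-a)\min\Big\{g-1,\ \frac{N}{2d}-\frac{d+3}{4}\Big\}.$$
\end{enumerate}
\end{Theorem}

These properties are open, so they also hold when the curve is allowed to move. With a number of poles linear in $g$, the deformation fills an open subset of the moduli of bundles. We prove this for any connected simple complex algebraic group $G$; a finite center is allowed.

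\begin{Theorem}[Theorem \ref{versal}]
Let $P$ be a principal $G$-bundle with a logarithmic connection having Zariski dense monodromy and some noncentral local monodromy. Put $d=\dim G$. If the number $N$ of nonzero residues satisfies
$$N>d(2g-2)+\frac{d(d-1)}2,$$
then the Kodaira--Spencer map $T_bT\to H^1(X,\ad P_b)$ is surjective for general $b$.
\end{Theorem}

Surjectivity requires $N\geq d(g-1)$. Thus, for fixed $G$ and large $g$, the bound is asymptotically within a factor of two of the best possible one. For residues of rank one on $\PP^1$ we obtain the exact bound, and irreducibility is enough.

\begin{Theorem}[Theorem \ref{rankone}, Example \ref{sharp}]
Let $(E,\nabla)$ be a logarithmic connection of rank $n\geq3$ on $\PP^1$ with irreducible monodromy. If more than $n(n-3)/2$ of its residues differ from a scalar by an endomorphism of rank one, then $E_b$ is balanced for general $b$. The bound is optimal for every $n$.
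\end{Theorem}

In both genus zero cases we obtain a solution of the Riemann--Hilbert problem with prescribed exponents and general poles (Corollary \ref{RH}). We do not determine the optimal bound for arbitrary residues. On $\PP^1$ our results place it between about $n^2/2$ and $n^4/2$.

The method is as follows. Differentiating with respect to the position of one pole creates only one pole. This forces consecutive Harder--Narasimhan slopes to differ by at most one. For deformations in which the curve also moves, that estimate is in \cite{LL}; the argument is of Grauert--M\"ulich type. Applied to $E$ alone it cannot give semistability. We apply it to elementary modifications of $E$ and of the adjoint bundle, chosen according to the residues. The principal one is the sheaf $W\subset\ad P$ of sections orthogonal to the residue at every pole. It has degree $-N$, it varies isomonodromically, and $H^0(W\otimes K_X)$ is dual to the cokernel of the Kodaira--Spencer map. The obstruction to deforming a subbundle that we use is the one studied in \cite{BHH}, and the use of Clifford's theorem to control it comes from \cite{LL}.

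Section 2 recalls isomonodromic families and the facts on bundles that we need. Section 3 proves the slope estimate on a fixed curve and treats residues of rank one. In Section 4 we construct $W$ and prove surjectivity of the Kodaira--Spencer map. Section 5 contains the stability theorem, the application to Fuchsian systems, and examples concerning the hypotheses.

\section{Background}
\subsection{Isomonodromic families}
Fix $\ell\geq1$, with $\ell\geq3$ if $g=0$. Let $T$ be the universal cover of the space of ordered $\ell$-tuples of distinct points of $X$. For $b\in T$ let $b_1,\dots,b_\ell$ be the corresponding points, and set
$$D_j=\{(x,b)\in X\times T:x=b_j\},\qquad U=(X\times T)\setminus\bigcup_jD_j.$$
The $D_j$ are disjoint sections of $X\times T\to T$. The map $U\to T$ is a fibration and $\pi_2(T)=0$ \cite{FN}. Hence, for any $b$,
\begin{equation}\label{pi}
\pi_1(U)=\pi_1(X\setminus\{b_1,\dots,b_\ell\}).
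\end{equation}
Let $\Gamma_0$ be the kernel of $\pi_1(U)\to\pi_1(X)$. It is normally generated by small loops around the $b_j$, and it is all of $\pi_1(U)$ if $g=0$.

\begin{Definition}
An \emph{isomonodromic family} is a holomorphic vector bundle $\cE$, or principal bundle $\cP$, on $X\times T$ with an integrable connection having logarithmic poles along $\bigcup D_j$. We write $E_b$, or $P_b$, for its restriction to $X\times\{b\}$, and $R_j$ for its residue along $D_j$. We allow $R_j=0$.
\end{Definition}

Choose a coordinate $z_j$ on $X$ near $b_j$. Then the $t_j=z_j(b_j)$ are local coordinates on $T$, and $u=z_j-t_j$ is a local equation of $D_j$. The following normal form is standard.

\begin{Lemma}\label{normal}
Near each point of $D_j$ there is a frame in which the connection is $d+A(u)\,du/u$, with $A$ holomorphic and independent of $t_1,\dots,t_\ell$. In this frame $R_j=A(0)$.
\end{Lemma}
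\begin{proof}
In the coordinates $(u,t_1,\dots,t_\ell)$ the fields $\partial/\partial t_i$ are tangent to $D_j$. The covariant derivatives along them are therefore holomorphic, and they commute. Extend a frame from a slice $t=\mathrm{const}$ by parallel transport along these fields. The connection form becomes $A(u,t)\,du/u$, and integrability gives $\partial A/\partial t_i=0$.
\end{proof}

We call such a frame \emph{normal}. Every logarithmic connection on one fiber extends uniquely to an isomonodromic family; cf.\ \cite{Ma}, \cite{BHH}. Indeed, \eqref{pi} gives the flat bundle on $U$. By Lemma \ref{normal} its logarithmic extensions across $D_j$ form a locally constant sheaf of sets on $D_j\cong T$, and $T$ is simply connected.

From now on $\partial_j$ denotes the local vector field $(0,\partial/\partial t_j)$ on the product $X\times T$. It is tangent to $D_i$ for $i\neq j$, while $du(\partial_j)=-1$ near $D_j$. Thus
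\begin{equation}\label{onepole}
\nabla_{\partial_j}\text{ has a pole only along }D_j,\text{ with polar part }-R_j/u.
\end{equation}

\subsection{Elementary modifications}
Let $\cE$ be an isomonodromic family of vector bundles. Let $H\subset\cE|_{D_j}$ be a subbundle of corank one which is invariant under $R_j$ and constant in normal frames. The \emph{lower modification} along $H$ is
$$\cE'=\{s\in\cE:s|_{D_j}\in H\}.$$
In a normal frame and the coordinates $(u,t)$, this sheaf is preserved by $u\,\partial/\partial u+A(u)$ and by all $\partial/\partial t_i$. So $\cE'$ is an isomonodromic family with the same monodromy, and $\deg E'_b=\deg E_b-1$. An \emph{upper modification} is the dual of a lower modification of $\cE^\vee$.

\subsection{Bundles on curves}
Write $\mu(V)=\deg V/\rk V$. The Harder--Narasimhan filtration of $V$ is the unique filtration whose graded pieces are semistable with strictly decreasing slopes. We list these slopes, each repeated according to the rank of its piece, as
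$$\mu_{\max}(V)=\mu_1\geq\mu_2\geq\dots\geq\mu_{\rk V}=\mu_{\min}(V).$$
There is no nonzero map $V\to V'$ if $\mu_{\min}(V)>\mu_{\max}(V')$.

\begin{Theorem}[\cite{Sh}, \cite{Ni}]\label{relative}
For a vector bundle $\cE$ on $X\times T$ there is a proper closed analytic subset of $T$ on whose complement $T^\circ(\cE)$ the slopes $\mu_i(E_b)$ are constant. Over $T^\circ(\cE)$ the Harder--Narasimhan filtrations form a filtration by holomorphic subbundles.
\end{Theorem}

The references treat algebraic families. Locally on $T$ a holomorphic family is pulled back from a Quot scheme, so their results apply here. We also need Clifford's theorem for vector bundles.

\begin{Theorem}[\cite{BGN}]\label{clifford}
Let $g\geq2$, and let $V$ be semistable with $0\leq\mu(V)\leq2g-2$. Then $h^0(V)\leq\frac12\deg V+\rk V$.
\end{Theorem}

Summing over the graded pieces gives the same inequality for any $V$ whose Harder--Narasimhan slopes all lie in $[0,2g-2]$.

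\section{Modifications for residues of rank one}
In this section we prove the slope estimate and use it in the simplest case, where it suffices to modify $E$ itself.

\subsection{Gap Lemma}
\begin{Lemma}[Gap Lemma]\label{gap}
Let $\cE$ be an isomonodromic family of rank $r$ whose monodromy restricts to an irreducible representation of $\Gamma_0$. For $b\in T^\circ(\cE)$ we have $\mu_i(E_b)-\mu_{i+1}(E_b)\leq1$ for all $i$. In particular
$$\mu_{\max}(E_b)\leq\mu(E_b)+\frac{r-1}2.$$
\end{Lemma}
\begin{proof}
Write $T^\circ=T^\circ(\cE)$. Suppose that some gap exceeds one, and let $\cF$ be the corresponding step of the filtration over $T^\circ$. By \eqref{onepole}, the operator $\nabla_{\partial_j}$ induces an $\cO$-linear map
$$\cF\longrightarrow(\cE/\cF)(D_j).$$
This map vanishes on every fiber, because $\mu_{\min}(F_b)>\mu_{\max}(E_b/F_b)+1$. Hence over $U$ every $\nabla_{\partial_j}$ preserves $\cF$.

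Fix $x\in X$ and let $U_x=\{b\in T:b_j\neq x\text{ for all }j\}$. We have shown that $\cF$ restricts to a flat subbundle on $\{x\}\times(U_x\cap T^\circ)$. Removing a proper analytic subset from a connected complex manifold induces a surjection on fundamental groups. So a fiber of $\cF$ is invariant under the image of $\pi_1(U_x)$ in $\pi_1(U)$.

We claim that this image is $\Gamma_0$. For $y$ in a small disc about $x$, choose diffeomorphisms $h_y$ of $X$ depending smoothly on $y$, with $h_x=\mathrm{id}$ and $h_y(x)=y$. They act on the configuration space and lift to diffeomorphisms $\tilde h_y$ of $T$ with $\tilde h_x=\mathrm{id}$. The map $(y,b)\mapsto(y,\tilde h_y(b))$ trivializes $U\to X$ over the disc. Thus $U\to X$ is a fibration with fiber $U_x$, and the claim follows from its homotopy sequence.

This contradicts irreducibility, so all gaps are at most one. Then $\mu_i\geq\mu_1-(i-1)$, and averaging over $i$ gives the last assertion.
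\end{proof}

\subsection{The optimal bound on $\PP^1$}
Let $X=\PP^1$ and $n\geq3$. Call $b_j$ a \emph{pole of rank one} if $R_j-\lambda_j$ has rank one for some scalar $\lambda_j$. At such a pole the hyperplane $\ker(R_j-\lambda_j)$ defines a lower modification. The kernel of the transpose of $R_j-\lambda_j$ defines an upper modification. In the next lemma and theorem we use only these two.

\begin{Lemma}\label{stillrankone}
After the lower modification at a pole of rank one, the new residue $R_j'$ satisfies $\rk(R_j'-\lambda_j)\leq1$.
\end{Lemma}
\begin{proof}
Take a normal frame $v_1,\dots,v_n$ in which $v_1,\dots,v_{n-1}$ span $\ker(R_j-\lambda_j)$. The first $n-1$ columns of $A(0)-\lambda_j$ vanish. Pass to the frame $v_1,\dots,v_{n-1},uv_n$ of the modification. For $i<n$ this leaves the entries $A_{ik}$ with $k<n$ unchanged and multiplies $A_{in}$ by $u$. So the first $n-1$ rows of $R'_j-\lambda_j$ vanish.
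\end{proof}

\begin{Theorem}\label{rankone}
Let $\cE$ be an isomonodromic family of rank $n\geq3$ on $\PP^1$ with irreducible monodromy and $N_1$ poles of rank one. If $N_1>n(n-3)/2$, then $E_b$ is balanced for general $b$.
\end{Theorem}
\begin{proof}
Suppose that the general $E_b$ is not balanced. Repeated modifications at the $N_1$ given poles produce countably many families $\cE'$. Fix a point $b$ lying in $T^\circ(\cE')$ for all of them, including $\cE$ itself. Choose an integer $m$ such that $H^0(E_b(m))$ and $H^1(E_b(m))$ are both nonzero. Write $h^i(\cE')=h^i(E'_b(m))$.

\emph{Step 1: if $h^0(\cE')$ and $h^1(\cE')$ are both positive, then}
\begin{equation}\label{total}
h^0(\cE')+h^1(\cE')\leq\frac{(n-1)(n-2)}2+1.
\end{equation}
Let $E'_b(m)$ have $p\geq1$ summands of degree at least $0$ and $q\geq1$ summands of degree at most $-2$. By Lemma \ref{gap} its degrees skip no integer. So there is a summand of degree $-1$, and
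$$p+q\leq n-1,\qquad h^0(\cE')\leq\frac{p(p+1)}2,\qquad h^1(\cE')\leq\frac{q(q+1)}2.$$
The sum of the two bounds is largest when $\{p,q\}=\{1,n-2\}$. This gives \eqref{total}.

\emph{Step 2: each pole $b_j$ of rank one of $\cE'$ has at least one of the following properties.}
\begin{enumerate}
\item[(a)] The value at $b_j$ of every section of $E'_b(m)$ lies in $\ker(R_j-\lambda_j)$.
\item[(b)] The value at $b_j$ of every section of $(E'_b)^\vee(-m-2)$ annihilates the image of $R_j-\lambda_j$.
\end{enumerate}
Here $R_j$ is the residue of $\cE'$. Let $\cF_0\subset\cF_1$ be the steps of the Harder--Narasimhan filtration of $\cE'$ with slopes at least $-m$ and at least $-m-1$, respectively. The map $\cF_0\to(\cE'/\cF_1)(D_j)$ induced by $\nabla_{\partial_j}$ vanishes, since the slopes of its target are at most $-m-1$. By \eqref{onepole}, the residue $R_j$ sends the fiber of $\cF_0$ at $(b_j,b)$ into that of $\cF_1$. The same is then true of $R_j-\lambda_j$. As this map has rank one, either it kills the fiber of $\cF_0$, or its image lies in the fiber of $\cF_1$. Sections of $E'_b(m)$ take values in $\cF_0$, and sections of $(E'_b)^\vee(-m-2)$ annihilate $\cF_1$. So the two cases give (a) and (b).

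\emph{Step 3.} Start with $\cE$. As long as one of the $N_1$ given poles is still of rank one and has property (a), perform the lower modification there. Each such step preserves $h^0$ and increases $h^1$ by one. By \eqref{total} the process stops, at a family $\cE'$ say.

Let $k$ be the number of the given poles at which the residue of $\cE'$ is scalar. Each of them has been modified at least once, so $h^1(\cE')\geq k+1$. By Lemma \ref{stillrankone} the other $N_1-k$ poles still have rank one, and by Step 2 they have property (b). Let $\cE''$ be the upper modification of $\cE'$ at all of these poles. Property (b) and Serre duality give $h^1(\cE'')=h^1(\cE')$. Hence $h^0(\cE'')=h^0(\cE')+N_1-k$, and
$$h^0(\cE'')+h^1(\cE'')\geq N_1+2.$$
Both terms are positive, so \eqref{total} gives $N_1\leq n(n-3)/2$, a contradiction.
\end{proof}

\begin{Example}\label{sharp}\rm
Take a hypergeometric equation of order $n\geq3$ with very general parameters. Its monodromy is irreducible, and its Zariski closure contains $SL_n$ \cite{BH}. The cyclic vector of the equation and its derivatives along vector fields vanishing at $0,1,\infty$ generate a logarithmic connection $E$. Filtering by the order of the derivative gives graded pieces $\cO,\cO(-1),\dots,\cO(1-n)$, and the extensions split. Therefore
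$$h^0(E(n-3))=\frac{(n-1)(n-2)}2,\qquad h^1(E(n-3))=1.$$
The isomonodromic deformations of $E$ are its pullbacks by M\"obius transformations, so they have the same splitting type.

Mark $n(n-3)/2$ further points, and make a lower modification along a flat hyperplane at each of them. These points become poles of rank one. For every $b$ the resulting bundle satisfies $h^0(E'_b(n-3))\geq1$ and $h^1(E'_b(n-3))\geq1$. So it is never balanced, and Theorem \ref{rankone} is sharp.
\end{Example}

\section{Modifications for arbitrary residues}
For residues of higher rank the alternative in Step 2 is not available. The underlying condition is bilinear in a section of $E$ and a section of $E^\vee$, so it becomes linear on the adjoint bundle. We therefore modify that bundle.

Throughout this section $G$ is a connected simple complex algebraic group of dimension $d$, with Lie algebra $\mathfrak g$ and Killing form $\langle\ ,\ \rangle$. We fix an isomonodromic family $\cP$ of principal $G$-bundles such that
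\begin{equation}\label{hyp}
\begin{gathered}
\text{the monodromy is Zariski dense in }G,\\
\text{and some local monodromy is not central.}
\end{gathered}
\end{equation}
Let $N$ be the number of indices $j$ with $R_j\neq0$, and put
\begin{equation}\label{nu}
\nu=\frac Nd-\frac{d-1}2.
\end{equation}

\subsection{The modified adjoint bundle}
\begin{Definition}
The \emph{modified adjoint bundle} is
$$\cW=\{w\in\ad\cP:\langle w|_{D_j},R_j\rangle=0\text{ for all }j\}.$$
\end{Definition}

\begin{Lemma}\label{negative}
For $b\in T^\circ(\cW)$ we have $\mu_{\max}(W_b)\leq-\nu$.
\end{Lemma}
\begin{proof}
The residue of $\ad\cP$ along $D_j$ is $\ad R_j$. If $R_j\neq0$, the hyperplane $R_j^\perp$ is constant in normal frames. It contains the image of $\ad R_j$, since $\langle[R_j,w],R_j\rangle=0$. So $\cW$ is obtained from $\ad\cP$ by $N$ lower modifications. It is an isomonodromic family of rank $d$ and fiber degree $-N$.

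By \eqref{hyp}, the Zariski closure of the image of $\Gamma_0$ is a noncentral normal subgroup of $G$, hence equal to $G$. Thus $\Gamma_0$ acts irreducibly on $\mathfrak g$, and Lemma \ref{gap} applies.
\end{proof}

Let $\kappa_b:T_bT\to H^1(X,\ad P_b)$ be the Kodaira--Spencer map. Serre duality and the Killing form identify the dual of its target with $H^0(X,\ad P_b\otimes K_X)$.

\begin{Lemma}\label{annihilator}
The annihilator of the image of $\kappa_b$ is $H^0(X,W_b\otimes K_X)$.
\end{Lemma}
\begin{proof}
The class $\kappa_b(\partial_j)$ is represented by the differences of local $G$-invariant lifts of $\partial_j$ to $\cP$. On $X\setminus\{b_j\}$ take the horizontal lift; by \eqref{onepole} it is holomorphic there, including at the other poles. On a disc about $b_j$ take the lift defined by a normal frame. Up to sign, the two lifts differ by $A(u)/u$. So, again up to sign, the pairing of $\kappa_b(\partial_j)$ with $\varphi\in H^0(\ad P_b\otimes K_X)$ is
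$$\mathrm{Res}_{u=0}\frac{\langle A(u),\varphi\rangle}{u}=\Big\langle R_j,\frac{\varphi}{du}(b_j)\Big\rangle.$$
These numbers vanish for all $j$ exactly when $\varphi$ is a section of $W_b\otimes K_X$.
\end{proof}

\subsection{Application to the Kodaira--Spencer map}
\begin{Theorem}\label{versal}
Assume \eqref{hyp} and $N>d(2g-2)+d(d-1)/2$. Then $\kappa_b$ is surjective for every $b\in T^\circ(\cW)$.
\end{Theorem}
\begin{proof}
The inequality says that $\nu>2g-2$. By Lemma \ref{negative} all slopes of $W_b\otimes K_X$ are negative, so this bundle has no nonzero section. Now apply Lemma \ref{annihilator}.
\end{proof}

The proof of Lemma \ref{annihilator} also shows that $\kappa_b(\partial_j)=0$ if $R_j=0$. So surjectivity requires $N\geq h^1(\ad P_b)\geq d(g-1)$.

\begin{Corollary}
Under the assumptions of Theorem \ref{versal}, let $\mathcal U$ be a nonempty Zariski open substack of the component of $\mathrm{Bun}_G(X)$ containing the bundles $P_b$. Then $P_b\in\mathcal U$ for general $b$.
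\end{Corollary}
\begin{proof}
The stack is smooth, so its connected components are irreducible and the complement of $\mathcal U$ is nowhere dense. The preimage of that complement in $T$ is a closed analytic subset. It is proper because the classifying map is a submersion on $T^\circ(\cW)$.
\end{proof}

With fewer poles, $W_b\otimes K_X$ may have sections, but we can bound how many.

\begin{Lemma}\label{sections}
Let $g\geq2$, $\nu\geq0$ and $b\in T^\circ(\cW)$. If a nonzero subspace $S\subset H^0(W_b\otimes K_X)$ generates a subsheaf of rank at most $m$, then $\dim S\leq m(g-\nu/2)$.
\end{Lemma}
\begin{proof}
Let $V$ be the subsheaf generated by $S$. It is globally generated, so $\mu_{\min}(V)\geq0$. Lemma \ref{negative} gives $\mu_{\max}(V)\leq2g-2-\nu$. In particular $g-\nu/2\geq1$. By Theorem \ref{clifford},
$$\dim S\leq h^0(V)\leq\tfrac12\deg V+\rk V\leq(g-\nu/2)\rk V\leq m(g-\nu/2).\qedhere$$
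\end{proof}

\section{Stability and Fuchsian systems}
\subsection{Reductions to parabolic subgroups}
We keep the notation and the assumption \eqref{hyp} of Section 4. Let $H\subset G$ be a proper parabolic subgroup and $m=\dim G/H$. For a reduction $P_H$ of $P_b$ to $H$, put
$$s(P_H)=\deg(\ad P_b/\ad P_H),\qquad\mathfrak n=(\ad P_H)^\perp\subset\ad P_b.$$
Then $\mathfrak n\cong(\ad P_b/\ad P_H)^\vee$ has rank $m$ and degree $-s(P_H)$. The bundle $P_b$ is stable if $s(P_H)>0$ for all reductions to maximal parabolic subgroups \cite{Ra}.

\begin{Lemma}\label{persist}
If $P_H$ extends to a holomorphic reduction of $\cP$ over a neighborhood of $b$, then $H^0(\mathfrak n\otimes K_X)\subset H^0(W_b\otimes K_X)$. For $b$ outside a set of measure zero, every reduction of $P_b$ to $H$ extends in this way.
\end{Lemma}
\begin{proof}
If the reduction extends, then $\kappa_b$ factors through $H^1(\ad P_H)$. Its image is therefore annihilated by $H^0(\mathfrak n\otimes K_X)$, and Lemma \ref{annihilator} gives the inclusion.

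Reductions of $P_b$ are sections of $P_b/H\to X$. The map $\cP/H\to T$ is locally projective. So, locally on $T$, the pairs $(b,P_H)$ form an open subset of a relative Hilbert scheme. This has countably many components, and we may stratify it by countably many complex manifolds. By Sard's theorem, almost every $b$ is a regular value for the projections of all these manifolds to $T$. At such $b$ there is a local holomorphic section through each pair $(b,P_H)$.
\end{proof}

\begin{Proposition}\label{segre}
Let $g\geq2$ and $N>d(d+3)/2$. For $b$ outside a set of measure zero, every reduction of $P_b$ to $H$ satisfies
$$s(P_H)\geq m\cdot\min\Big\{g-1,\ \frac N{2d}-\frac{d+3}4\Big\}>0.$$
In particular $P_b$ is stable for general $b$.
\end{Proposition}
\begin{proof}
By \eqref{nu} the second term in the minimum is $\nu/2-1$, and the hypothesis says that $\nu>2$. Take $b\in T^\circ(\cW)$ outside the exceptional set of Lemma \ref{persist}, and put $S=H^0(\mathfrak n\otimes K_X)$. By Riemann--Roch,
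$$s(P_H)\geq m(g-1)-\dim S.$$
If $S=0$ we are done. Otherwise $S\subset H^0(W_b\otimes K_X)$ generates a subsheaf of rank at most $m$. Lemma \ref{sections} then gives $s(P_H)\geq m(\nu/2-1)$.

There are finitely many conjugacy classes of parabolic subgroups, so some $P_b$ is stable. The last assertion follows since stability is a Zariski open condition \cite{Ra}.
\end{proof}

\subsection{Vector bundles}
\begin{Theorem}\label{main}
Let $\cE$ be an isomonodromic family of rank $n\geq2$. Suppose that the Zariski closure of its monodromy contains $SL_n$ and that some local monodromy is not scalar. Let $N$ be the number of nonscalar residues, and $d=n^2-1$. For general $b$ the following hold.
\begin{enumerate}
\item[1.] If $g=0$ and $N>d(d-5)/2$, then $E_b$ is balanced.
\item[2.] If $g=1$ and $N>d(d-1)/2$, then $E_b$ is semistable.
\item[3.] If $g\geq2$ and $N>d(d+3)/2$, then $E_b$ is stable, and each subbundle $F$ of rank $0<a<n$ satisfies
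$$a\deg E_b-n\deg F\geq a(n-a)\min\Big\{g-1,\ \frac{N}{2d}-\frac{d+3}{4}\Big\}.$$
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\cP$ be the associated family of $PGL_n$-bundles. It satisfies \eqref{hyp} and has $N$ nonzero residues. A subbundle $F\subset E_b$ of rank $a$, with quotient $Q$, is a reduction to a maximal parabolic subgroup, for which
$$\mathfrak n=Q^\vee\otimes F,\qquad m=a(n-a),\qquad s=a\deg E_b-n\deg F.$$

In cases 1 and 2 the hypothesis is $\nu>2g-2$. Take $b\in T^\circ(\cE)\cap T^\circ(\cW)$, and suppose that $E_b$ is not semistable. The first step $F$ of its Harder--Narasimhan filtration extends to a neighborhood of $b$. Lemmas \ref{negative} and \ref{persist} give
$$H^0(Q^\vee\otimes F\otimes K_X)=0.$$
If $g=0$, write $E_b=\bigoplus\cO(e_i)$ with $e_1\geq\dots\geq e_n$. The bundle $Q^\vee\otimes F\otimes K_X$ has a summand $\cO(e_1-e_n-2)$, so $e_1-e_n\leq1$. If $g=1$, this bundle has positive degree and hence a nonzero section, a contradiction.

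In case 3, Proposition \ref{segre} gives the inequalities for almost all $b$. The existence of a subbundle of rank $a$ and degree at least a given integer is a Zariski closed condition in families \cite{La}. So the inequalities hold for general $b$.
\end{proof}

\begin{table}[ht]
\caption{Sufficient numbers of poles in low rank}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & poles of rank one & \multicolumn{3}{c|}{nonscalar residues}\\ \cline{2-5}
$n$ & $g=0$ (optimal) & $g=0$ & $g=1$ & $g\geq2$\\ \hline
3 & 1 & 13 & 29 & 45\\ \hline
4 & 3 & 76 & 106 & 136\\ \hline
5 & 6 & 229 & 277 & 325\\ \hline
\end{tabular}
\end{table}

\subsection{Prescribed exponents}
Let $X=\PP^1$, and let $\rho:\pi_1(U)\to GL_n(\mathbb C)$ have local monodromies $M_1,\dots,M_\ell$. Choose matrices $A_j$ with
$$\exp(2\pi iA_j)=M_j,\qquad\sum_j\tr A_j=0.$$
We impose no nonresonance condition.

\begin{Corollary}\label{RH}
Suppose that one of the following holds.
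\begin{enumerate}
\item[1.] The Zariski closure of the image of $\rho$ contains $SL_n$, where $n\geq2$, and more than $(n^2-1)(n^2-6)/2$ of the $A_j$ are nonscalar.
\item[2.] The representation $\rho$ is irreducible, $n\geq3$, and more than $n(n-3)/2$ of the $A_j$ differ from a scalar by a matrix of rank one.
\end{enumerate}
Then for general $b$ there is a Fuchsian system
$$\frac{dY}{dz}=\sum_j\frac{B_j}{z-b_j}\,Y,\qquad\sum_jB_j=0,$$
with monodromy $\rho$ and with each $B_j$ conjugate to $A_j$. In particular, the tau function of these data does not vanish identically.
\end{Corollary}
\begin{proof}
On one fiber, extend the flat bundle of $\rho$ across $b_j$ by the local model $d-A_j\,du/u$. The resulting bundle has degree $\sum\tr A_j=0$. Since $\rho$ is irreducible, some $M_j$ is not scalar. By Theorem \ref{main} or Theorem \ref{rankone}, the general $E_b$ is balanced of degree zero, hence trivial. For general $b$ all poles are finite, and in a global frame the connection has the stated form. The conjugacy classes of the residues are constant by Lemma \ref{normal}.
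\end{proof}

\subsection{The hypotheses}
Example \ref{sharp} shows that the number of poles in Theorem \ref{main} must grow with the rank. The two conditions on the monodromy cannot be dropped either.

\begin{Example}\rm
Let $V$ be a logarithmic connection on $\PP^1$ of rank two and odd degree, whose monodromy is Zariski dense in $PGL_2$. It may have any number $\ell\geq3$ of nonscalar local monodromies. The connection $\End_0V$ of traceless endomorphisms is irreducible of rank three. Each of its isomonodromic deformations has underlying bundle $\cO(k)\oplus\cO\oplus\cO(-k)$ with $k$ odd, which is not balanced. So for arbitrary residues irreducibility does not suffice.
\end{Example}

\begin{Example}\rm
Let $g\geq2$. The flat rank two bundle given by the uniformization of $X$ has Zariski dense monodromy and a line subbundle of degree $g-1$. Make a lower modification at each of $N<2g-2$ points. The residues are nonscalar, but all local monodromies are trivial. Every $E_b$ has degree $-N$ and a line subbundle of degree at least $g-1-N>-N/2$. So without a nonscalar local monodromy there is no bound independent of the genus.
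\end{Example}

\begin{thebibliography}{BGN}
\bibitem[AB]{AB} D. V. Anosov and A. A. Bolibruch, \emph{The Riemann--Hilbert problem}, Aspects of Mathematics E22, Vieweg, 1994.
\bibitem[BH]{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).
\bibitem[BHH]{BHH} I. Biswas, V. Heu and J. Hurtubise, \emph{Isomonodromic deformations of logarithmic connections and stability}, Math. Ann. 366 (2016).
\bibitem[BGN]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).
\bibitem[FN]{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962).
\bibitem[He]{He} V. Heu, \emph{Stability of rank 2 vector bundles along isomonodromic deformations}, Math. Ann. 344 (2009).
\bibitem[JMU]{JMU} M. Jimbo, T. Miwa and K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I}, Physica D 2 (1981).
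\bibitem[Ko]{Ko} V. P. Kostov, \emph{Fuchsian linear systems on $\mathbb{CP}^1$ and the Riemann--Hilbert problem}, C. R. Acad. Sci. Paris S\'er. I 315 (1992).
\bibitem[LL]{LL} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024).
\bibitem[La]{La} H. Lange, \emph{Zur Klassifikation von Regelmannigfaltigkeiten}, Math. Ann. 262 (1983).
\bibitem[Ma]{Ma} B. Malgrange, \emph{Sur les d\'eformations isomonodromiques. I. Singularit\'es r\'eguli\`eres}, in Math\'ematique et physique, Progr. Math. 37, Birkh\"auser, 1983.
\bibitem[Ni]{Ni} N. Nitsure, \emph{Schematic Harder--Narasimhan stratification}, Internat. J. Math. 22 (2011).
\bibitem[Ra]{Ra} A. Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. 213 (1975).
\bibitem[Sh]{Sh} S. S. Shatz, \emph{The decomposition and specialization of algebraic families of vector bundles}, Compositio Math. 35 (1977).
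\end{thebibliography}

\end{document}
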